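\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\oh}{\mathcal{O}}
\newcommand{\el}{\mathrm{L}}
\newcommand{\m}{\mathrm{M}}
\newcommand{\pr}{\mathrm{P}}
\newcommand{\Y}{\mathrm{Y}}
\newcommand{\Sp}{\mathrm{S}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Triv}{\mathrm{Triv}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\KZ}{\operatorname{KZ}}
\newcommand{\ch}{\operatorname{ch}}

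\begin{document}

\title{Decomposition matrices of rational Cherednik algebras and of finite groups of Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite reductive group over $\mathbb{F}_q$ in good characteristic, and let $\ell$ be a large prime modulo which $q$ has order $d$. We show that the unipotent $\ell$-decomposition matrix of $G$ is the decomposition matrix of a sum of Cherednik Categories $\oh$, multiplied by a matrix which is the identity modulo the filtration by cuspidal supports. We then prove Norton's conjecture, that the Cherednik decomposition numbers are lower bounds for those of $G$, in types $G_2$, $F_4$, $E_6$ and $E_7$ for all $d\geq3$, and for a family of columns in every type.
\end{abstract}

\maketitle

\section{Introduction}

A Weyl group $W$ and an integer $d\geq2$ give rise to two unitriangular matrices. One records the composition factors of the Verma modules over the rational Cherednik algebra $H_{1/d}(W)$. The other records the reductions modulo $\ell$ of the unipotent characters of a finite group of Lie type $G=G(q)$, where $q$ has order $d$ modulo $\ell$. Norton \cite{N1} computed the first matrix in exceptional types and found it inside the second, as computed by Dudas and Malle \cite{DM1}. She also found that the two can differ. This leaves three questions:
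\begin{itemize}
\item How much of the two matrices is always the same?
\item Do finite-dimensional representations match cuspidal modules, as Miyachi expected?
\item Where the matrices differ, is the Cherednik entry the smaller one?
\end{itemize}
This paper answers the first two questions in all types. It answers the third for all the Weyl groups and all the parameters $d\geq3$ treated in \cite{N1}.

Let $\Lambda$ be the set of unipotent characters of $G$. It is a disjoint union of sets $\Irr W_\lambda$, one for each ordinary Harish-Chandra series $\lambda$, with $W_\lambda=W$ for the principal series. We twist the usual labels by the sign character, so that $\Triv\in\Irr W$ labels the Steinberg character. Each series has its own Cherednik Category $\oh$. Let $\mathcal{D}^{\oh}=([\m(\tau):\el(\sigma)])$ be the decomposition matrix of the sum of these categories, and let $\mathcal{D}^G=(d^G_{\tau\sigma})$ be the unipotent decomposition matrix of $G$. Both are indexed by $\Lambda\times\Lambda$. Throughout, $q$ is a power of a good prime, and $\ell\gg0$ means that $\ell$ exceeds a bound depending only on $d$ and on the root datum with its Frobenius action.

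\begin{conjecture}[Norton \cite{N1}]\label{conj}
If $G$ is split and $\ell\gg0$, then $[\m(\tau):\el(\sigma)]\leq d^G_{\tau\sigma}$ for all $\tau,\sigma\in\Irr W$.
\end{conjecture}

On either side a simple module has a \emph{cuspidal support} $(J,\alpha)$, defined up to conjugacy. Here $J$ is a set of simple reflections and $\alpha$ labels a cuspidal module for $J$. Write $(I,\beta)\prec(J,\alpha)$ if $I\subsetneq J$, or if $I=J$ and Lusztig's invariant $a+A$ is larger on $\beta$ than on $\alpha$.

\begin{theorem}\label{main1}
Let $G$ be split or twisted and let $\ell\gg0$.
\begin{enumerate}
\item For every $\sigma\in\Lambda$, the simple module of $G$ labeled by $\sigma$ has the same cuspidal support as $\el(\sigma)$.
\item $\mathcal{D}^G=\mathcal{D}^{\oh}\cdot\mathcal{T}$, where $\mathcal{T}=(t_{\rho\sigma})$ is an integer matrix with $t_{\sigma\sigma}=1$. If $\rho\neq\sigma$ and $t_{\rho\sigma}\neq0$, then a cuspidal support of $\rho$ strictly precedes a cuspidal support of $\sigma$.
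\end{enumerate}
\end{theorem}

For the first cuspidal support, $J=\emptyset$, part (2) is the known fact that the decomposition matrix of the Hecke algebra sits in both matrices \cite{Di}, \cite{GGOR}. The theorem says that the same agreement holds in every Harish-Chandra series, modulo the earlier ones. The matrix $\mathcal{T}$ can have negative entries (Proposition \ref{negative}), so Conjecture \ref{conj} is not a formal consequence. We obtain the inequality by finding the $\KZ$-image of a projective object as a direct summand of the permutation module on $G/B$.

\begin{theorem}\label{main2}
Let $G$ be split, $d\geq3$ and $\ell\gg0$.
\begin{enumerate}
\item Let $\sigma\in\Irr W$ have cuspidal support $(J,\alpha)$. If $\el(\alpha)$ occurs in no Verma module for $W_J$ other than $\m(\alpha)$ and $\m(\Triv)$, then Conjecture \ref{conj} holds in column $\sigma$.
\item Conjecture \ref{conj} holds for $G_2$, $F_4$, $E_6$ and $E_7$.
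\item For $E_8$ it holds if $d=7$ or $d\geq9$. If $d\in\{3,5,6,8\}$, it holds in every column $\sigma$ with $\el(\sigma)$ infinite-dimensional.
\end{enumerate}
\end{theorem}

No table of decomposition numbers of $G$ is used. We do not settle the conjecture in full: our argument does not reach $d=2$, the remaining columns for $E_8$, or general cuspidal supports in the classical types.

The closest earlier results concern classical groups. For $GL_n$ the two matrices are equal, by Dipper--James \cite{DJ} and Rouquier \cite{R}, and Gruber and Hiss \cite{GH} reduced classical groups at linear primes to that case. Dudas, Varagnolo and Vasserot \cite{DVV1}, \cite{DVV2} described weak Harish-Chandra series by the crystals that also govern Category $\oh$, and classified the cuspidal modules of unitary groups; see also \cite{N3}. Dudas and Norton \cite{DN} computed certain submatrices at unitary primes. These works rest on categorical actions, which have no counterpart in exceptional types. The parallel between modular Harish-Chandra theory \cite{Hi}, \cite{GHM} and supports in Category $\oh$ was developed by Losev and Shelley-Abrahamson \cite{LS}. Du, Parshall and Scott \cite{DPS} used the $\KZ$-images of projectives as Hecke algebra lattices with finite groups in view. Our treatment of induced modules is modeled on Green's theory of relative projectivity. We do not use the generic unipotent representations of Eteve \cite{Et}.

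Section 2 lists the finite-dimensional representations that must be dealt with. Section 3 contains background and lemmas. Section 4 proves Theorem \ref{main1}, and Sections 5 and 6 prove Theorem \ref{main2}.

\section{Finite-dimensional representations and cuspidal modules}

The table lists finite-dimensional modules $\el(\alpha)$ with $\alpha\neq\Triv$ at $c=1/d$, in the notation of \cite{N1}, \cite{N2}, from which the data are taken. It is complete for $F_4$, $E_6$ and $E_7$ with $d\geq3$. For $E_8$ it covers the blocks of defect greater than $1$ with $d=7$ or $d\geq9$. By Theorem \ref{main1}, each entry labels a cuspidal Brauer character, whose usual name is in the last column.

\[
\begin{array}{c|c|c|c|c}
W&d&\alpha&\tau\neq\alpha\text{ with }[\m(\tau):\el(\alpha)]\neq0&\text{cuspidal for }G\\
\hline
F_4&6&2_1,\;2_3&\text{at most }\Triv&\phi'_{2,16},\;\phi''_{2,16}\\
&3,\,4&4_1&\text{at most }\Triv&\phi_{4,13}\\
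\hline
E_6&6&6_p&\text{none}&\phi_{6,25}\\
&3&6_p&\Triv&\phi_{6,25}\\
&3&15_p&6_p&\phi_{15,17}\\
\hline
E_7&10&7_a'&\text{none}&\phi_{7,46}\\
&6&7_a',\;21_a&\text{none}&\phi_{7,46},\;\phi_{21,33}\\
&6&15_a'&\Triv&\phi_{15,28}\\
\hline
E_8&12&35_x,\;50_x&\text{none}&\phi_{35,74},\;\phi_{50,56}\\
&10&8_z,\;28_x&\text{none}&\phi_{8,91},\;\phi_{28,68}
\end{array}
\]

\section{Preliminaries}

\subsection{Background and notation}

Let $G$ be the group of $\mathbb{F}_q$-points of a connected reductive group, and let $(W,S)$ be the Weyl group of its $BN$-pair. For $J\subset S$ let $L_J$ be the standard Levi subgroup and $\Lambda_J$ its set of unipotent characters. Write $V_\alpha$ for a module affording $\alpha$. Put $f(\alpha)=a_\alpha+A_\alpha$, the valuation plus the degree of the degree polynomial of $\alpha$.

Let $R$ be the ring of integers of a large finite extension $K$ of $\mathbb{Q}_\ell$, with residue field $k$. Fix a square root of $q$ in $R$ whose image in $k$ has order $2d$. Characters of Hecke algebras are labeled using this square root. We use the following facts about $G$ and its Levi subgroups.

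\begin{itemize}
\item[(G1)] \cite{Lu1}, \cite{Lu2}, \cite{HL1}. Let $\lambda$ be a cuspidal unipotent character of $L_I$. No other subset of $S$ is conjugate to $I$, and $N_W(W_I)$ fixes $\lambda$. The group $W_\lambda=N_W(W_I)/W_I$ is a Weyl group with simple reflections indexed by $S\setminus I$. The module Harish-Chandra induced from $\lambda$ has as endomorphism algebra the Hecke algebra $\mathcal{H}_\lambda$ of $W_\lambda$, with relations $(T_s-q^{m_s})(T_s+1)=0$ for positive integers $m_s$. The basis element $T_x$ is supported on the double coset of $x$. For $J\supset I$ the corresponding algebra for $L_J$ is the parabolic subalgebra $\mathcal{H}_{\lambda,J}$, and Harish-Chandra induction corresponds to induction of modules.
\item[(G2)] \cite[\S9.4]{GP}. With our sign-twisted labels, the function $f$ on the series of $\lambda$ is a constant plus $n(\tau):=\sum_s m_s\chi_\tau(s)/\dim\tau$. The sum is over all reflections of $W_\lambda$.
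\item[(G3)] \cite{BDT}. For $\ell\gg0$, the simple $kL_J$-modules in unipotent blocks can be labeled by $\Lambda_J$ so that the projective cover $P_\alpha$ over $R$ contains $\alpha$ once, and its other unipotent constituents $\beta$ satisfy $f(\beta)>f(\alpha)$.
\end{itemize}
The theorem in \cite{BDT} is stated for the closure order on unipotent supports. It implies (G3) because $a$ and $A$ both increase strictly when the support shrinks. The labeling is unique, so it respects automorphisms and duality.

To the series $\lambda$ we attach $\oh_c(W_\lambda)$ with $c_s=m_s/d$. It has Verma modules $\m(\tau)$, simples $\el(\tau)$ and projective covers $\pr(\tau)$. If $W_\lambda$ has rank $r$, the lowest weight $\tau$ sits in degree
\[
h_c(\tau)=\frac r2-\frac{n(\tau)}{d}.
\]
If $\el(\sigma)$ occurs in $\m(\tau)$ and $\tau\neq\sigma$, then $h_c(\sigma)-h_c(\tau)\in\Z_{>0}$, and so $f(\tau)>f(\sigma)$. If $\el(\sigma)$ is finite-dimensional, then $h_c(\sigma)\in\Z_{\leq0}$.

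Deform the parameter to $m_s(1/d+\varepsilon)$ over $R_0=\C[[\varepsilon]]$, and put $v=\exp(\pi i(1/d+\varepsilon))$. The functor $\KZ$ then takes values in modules over $\mathcal{H}_\lambda$ with $q$ replaced by $v^2$. It is normalized so that $T_s=-1$ on $\KZ\m(\Triv)$. Using the deformed objects, set
\[
\Sp(\tau)=\KZ\m(\tau),\qquad\Y(\sigma)=\KZ\pr(\sigma).
\]
\begin{itemize}
\item[(O1)] \cite{GGOR}, \cite[\S5]{R}. $\KZ$ is exact, is represented by a projective object $\pr_{\KZ}$ with endomorphism algebra the Hecke algebra, and is fully faithful on projectives. This holds over $R_0$ and over $\C$. The module $\Sp(\tau)$ is a lattice in the irreducible module labeled by $\tau$. By BGG reciprocity, $\Y(\sigma)$ has a filtration in which $\Sp(\tau)$ occurs $[\m(\tau):\el(\sigma)]$ times.
\item[(O2)] \cite{BE}, \cite{Sh}, \cite[\S6.1]{RSVV}. Parabolic induction and restriction are exact and biadjoint, and they commute with $\KZ$.
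\end{itemize}

Given a simple module on either side, choose $J$ minimal such that its restriction to $J$ is nonzero, and let $\alpha$ label a composition factor of that restriction. (For $\oh_c(W_\lambda)$, restriction to $J\not\supset I$ is zero by convention.) The pair $(J,\alpha)$ is the cuspidal support. It is unique up to conjugacy, by \cite{Hi} for $G$ and by \cite[\S3]{LS} for Category $\oh$. By adjunction, $\sigma$ has cuspidal support $(J,\alpha)$ if and only if the projective labeled by $\sigma$ is a summand of the module induced from the projective labeled by $\alpha$, and of no module induced from a projective for a proper subset of $J$.

We work in three settings:
\begin{itemize}
\item[$(G,R)$] A lattice for $J$ is an $RL_J$-lattice in the unipotent blocks. The functor $\Ind_J$ is Harish-Chandra induction to $G$.
\item[$(\mathcal{H},R)$] A lattice for $J$ is a family of $\mathcal{H}_{\lambda,J}$-lattices over $R$, one for each series $\lambda$ of $L_J$. The functor $\Ind_J$ is induction to the algebras $\mathcal{H}_\lambda$.
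\item[$(\mathcal{H},R_0)$] The same, over $R_0$.
\end{itemize}
The Krull--Schmidt theorem holds in each. A lattice $Z$ for $J$ has a character $\ch Z\in\Z\Lambda_J$; in the first setting we discard non-unipotent constituents. The columns of $\mathcal{D}^G$ are the vectors $\ch P_\sigma$, and those of $\mathcal{D}^{\oh}$ are the vectors $\ch\Y(\sigma)$.

Let $N(J)=N_W(W_J)/W_J$. By (G1) this is also the corresponding quotient formed inside $W_\lambda$, for every series $\lambda$ of $L_J$. Represent its elements by shortest coset representatives. Then $w\in N(J)$ twists a lattice $Z$ for $J$ to a lattice $Z^w$. Each homomorphism $\psi:Z\to Z^w$ gives an endomorphism $\Theta_{w,\psi}$ of $\Ind_JZ$, namely
\[
ge_U\otimes z\mapsto ge_U\dot we_U\otimes\psi(z),\qquad\text{respectively}\qquad h\otimes z\mapsto hT_w\otimes\psi(z).
\]
Here $e_U$ is the averaging idempotent of the unipotent radical. If $\psi$ is invertible, so is $\Theta_{w,\psi}$. This is clear for Hecke algebras, and is the theorem of \cite{HL2} for $G$. Let $\B(Z)\subset\End(\Ind_JZ)$ be the subalgebra generated by all the $\Theta_{w,\psi}$.

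Let $\omega\subset\Lambda_J$ be an $N(J)$-orbit. A \emph{triangular lattice} for $(J,\omega)$ is a sum $Z=\bigoplus_{\alpha\in\omega}Z_\alpha$ such that $N(J)$ permutes the $Z_\alpha$ up to isomorphism and
\[
\ch Z_\alpha=\alpha+\text{terms with larger }f.
\]
Examples are $\bigoplus P_\alpha$ and $\bigoplus\Y(\alpha)$. Call $Z$ \emph{basic} if each $Z_\alpha$ is a lattice in $V_\alpha$. Replacing each $Z_\alpha$ by its image in $V_\alpha$ turns a triangular lattice into a basic one. Given a basic lattice $\Delta$, define
\[
\Pi(J,\omega)=\{\ch(e\Ind_J\Delta)\;:\;e\text{ a primitive idempotent of }\B(\Delta)\}\subset\Z\Lambda.
\]
Finally, let $\K(J,\omega)\subset\Z\Lambda$ be the subgroup spanned by the sets $\Pi(I,\omega')$ with $(I,\omega')\prec(J,\omega)$.

\subsection{Lemmas} The lemmas will be cited by the names in parentheses.

\begin{lemma}\textbf{(Mackey)} Let $Z$ be a lattice for $J$ and $e$ a primitive idempotent of $\B(Z)$. Decompose $e\Ind_JZ$ into indecomposable lattices. With at most one exception, each is a summand of some $\Ind_IZ'$ with $I\subsetneq J$.
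\end{lemma}

\begin{proof}
Let $E=\End(\Ind_JZ)$. Let $\mathcal{J}\subset E$ be the ideal of maps which factor through a direct sum of lattices $\Ind_IZ'$ with $I\subsetneq J$. By adjunction and the Mackey formula, $E$ is a direct sum of components indexed by the shortest double coset representatives $w$. The component of $w$ consists of the maps from $Z$ to a lattice induced from $I=J\cap wJw^{-1}$. If $I\neq J$, the corresponding endomorphisms factor through a lattice induced from $I$, so they lie in $\mathcal{J}$. If $I=J$, they are the $\Theta_{w,\psi}$. Hence $E=\B(Z)+\mathcal{J}$.

It follows that $eEe/e\mathcal{J}e$ is a quotient of the local ring $e\B(Z)e$. So if $e$ is written as a sum of orthogonal primitive idempotents of $E$, all but at most one of them lie in $\mathcal{J}$. The image of such an idempotent is a summand of some $\Ind_IZ'$.
\end{proof}

\begin{lemma}\textbf{(Lines)} $\Pi(J,\omega)$ does not depend on the choice of basic lattice. It is the same in the settings $(G,R)$ and $(\mathcal{H},R)$.
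\end{lemma}

\begin{proof}
For $\alpha\in\omega$ and $w\in N(J)$ there is exactly one $\beta\in\omega$ with $\Hom(\Delta_\alpha,\Delta_\beta^w)\neq0$. This module has rank one and is generated by an isomorphism. We obtain isomorphisms $\theta_{w,\alpha}:\Ind_J\Delta_\alpha\to\Ind_J\Delta_\beta$, each defined up to a unit. Extended by zero, they generate $\B(\Delta)$.

Put $U_\alpha=\bigoplus_{\tau\in\Lambda}\Hom(V_\tau,\Ind_JV_\alpha)$. The algebra $\B(\Delta)$ acts faithfully on the $\Lambda$-graded vector space $\bigoplus_\alpha U_\alpha$, and $\Pi(J,\omega)$ is the set of graded ranks of its primitive idempotents. The line spanned by $\theta_{w,\alpha}$ is the Mackey component of $w$ in $\Hom(\Ind_JV_\alpha,\Ind_JV_\beta)$, so it does not depend on the lattice.

This line is also the same for $G$ and for the Hecke algebra. Indeed, let $\lambda$ be the series of $\omega$. Replace $V_\alpha$ and $V_\beta$ by the $KL_J$-module induced from $\lambda$, respectively by the regular module of $\mathcal{H}_{\lambda,J}$. By (G1), the component of $w$ is then $T_w\mathcal{H}_{\lambda,J}$ in both settings. Cutting by idempotents of $\mathcal{H}_{\lambda,J}$ gives the claim.

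Thus two choices of lattice, in the same setting or in these two settings, give generators related by $\theta'_{w,\alpha}=c_{w,\alpha}\theta_{w,\alpha}$ for nonzero scalars $c_{w,\alpha}$. Fix $\alpha_0\in\omega$, and for each $\alpha\neq\alpha_0$ choose one generator $U_{\alpha_0}\to U_\alpha$. After rescaling the $U_\alpha$, the scalars of the chosen generators equal $1$. Composing with the chosen generators and their inverses turns $\theta_{w,\alpha}$ and $\theta'_{w,\alpha}$ into two automorphisms of $U_{\alpha_0}$ with ratio $c_{w,\alpha}$. Each maps some lattice onto itself, so each has unit determinant. Hence all $c_{w,\alpha}$ are units and the two algebras coincide.
\end{proof}

\begin{lemma}\textbf{(Sum)} Let $Z$ be any lattice for $J$, and let $Z_\omega$ be the sum of the isotypic components of its generic fiber that belong to an orbit $\omega$.
\begin{enumerate}
\item If $e\in\B(Z)$ is an idempotent, then $\ch(e\Ind_JZ)=\sum_\omega\ch(e\Ind_JZ_\omega)$, and each $\ch(e\Ind_JZ_\omega)$ is a sum of elements of $\Pi(J,\omega)$.
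\item The character of any summand of $\Ind_JZ$ lies in the span of the sets $\Pi(I,\omega)$ with $I\subset J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $\Theta_{w,\psi}$ preserves each $\Ind_JZ_\omega$, as well as the non-unipotent part if there is one. This gives the formula in (1). Let $\bar Z$ be the image of $Z$ in $Z_\omega$, and let $\Delta$ be basic for $(J,\omega)$. Evaluation embeds
\[
Z'=\bigoplus_{\alpha\in\omega}\Delta_\alpha\otimes\Hom(\Delta_\alpha,\bar Z)
\]
as a full lattice in $Z_\omega$, and every $\psi:Z\to Z^w$ maps $Z'$ into $(Z')^w$. Now $Z'$ is a summand of some $\Delta^{\oplus m}$. So $e$ acts on $\Ind_JZ_\omega$ through an idempotent matrix with entries in $\B(\Delta)$. Such a matrix is conjugate to a diagonal matrix of idempotents, which proves (1).

For (2), write $1\in\B(Z)$ as a sum of orthogonal primitive idempotents. Then apply (Mackey), part (1) and induction on $|J|$.
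\end{proof}

The next lemma is needed only for Theorem \ref{main2}. Let $\mathcal{H}$ be the Hecke algebra of $W$ with equal parameters. Duals of $\mathcal{H}$-lattices are formed using $T_w\mapsto T_{w^{-1}}$. Let $\mathcal{H}^\sigma$ be the ideal of elements acting by zero on all $V_\tau$ with $f(\tau)>f(\sigma)$. Let $\mathrm{C}(\sigma)$ be the intersection of $\Y(\sigma)$ with its $\sigma$-isotypic component. An element of $\mathcal{H}^\sigma$ maps $\Y(\sigma)$ into $\mathrm{C}(\sigma)$ and kills the kernel of $\Y(\sigma)\to\Sp(\sigma)$.

\begin{lemma}\textbf{(Dual)} Let $d\geq3$. Then $\Y(\sigma)^*\cong\Y(\sigma)$, and the map $\mathcal{H}^\sigma\to\Hom_{R_0}(\Sp(\sigma),\mathrm{C}(\sigma))$ is surjective.
\end{lemma}

\begin{proof}
Write the deformed Category $\oh$ as left modules over an algebra $A$, with $\mathcal{H}=eAe$. Since $d\geq3$, this highest weight cover is $0$-faithful at $\varepsilon=0$ \cite[Theorem 5.3]{R}. Equivalently, $\Hom$ and $\Ext^1$ vanish from any simple module killed by $\KZ$ to any Verma module. Category $\oh$ of a Coxeter group has a duality fixing the simple modules, so the same vanishing holds for right $A$-modules. Thus left and right $A$-modules form two highest weight covers of $\mathcal{H}\cong\mathcal{H}^{\mathrm{op}}$ with the same order. Both are $1$-faithful over $R_0$ by \cite[Proposition 4.42]{R}, so they are equivalent by \cite[Theorem 4.49]{R}. The second cover sends its indecomposable projectives to the lattices $\Hom_{\mathcal{H}}(\Y(\sigma),\mathcal{H})\cong\Y(\sigma)^*$. Comparing characters gives the first assertion.

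Let $\mathcal{H}_>$ be the intersection of $\mathcal{H}$ with the sum of its isotypic components with $f>f(\sigma)$. The symmetrizing form identifies $(\mathcal{H}^\sigma)^*$ with $\mathcal{H}/\mathcal{H}_>$. It also identifies $\varphi\in\Y(\sigma)^*$ with a homomorphism $\hat\varphi:\Y(\sigma)\to\mathcal{H}$. The transpose of our map is then
\[
\Sp(\sigma)\otimes\mathrm{C}(\sigma)^*\longrightarrow\mathcal{H}/\mathcal{H}_>,\qquad x\otimes\varphi\mapsto\hat\varphi(x).
\]
The Verma filtration of $\pr_{\KZ}$ shows that the $\sigma$-isotypic pure sublattice of $\mathcal{H}/\mathcal{H}_>$ is $\Sp(\sigma)\otimes R_0^m$ for some $m$. So $\hat\varphi$ induces $x\mapsto x\otimes u(\varphi)$ for a vector $u(\varphi)\in R_0^m$. The map $u$ is onto because $\pr(\sigma)$ is projective. Its kernel consists of the $\varphi$ vanishing on $\mathrm{C}(\sigma)$. Hence the transpose is the inclusion of a pure sublattice, and the map itself is surjective.
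\end{proof}

\begin{lemma}\textbf{(Large)} For $\ell\gg0$ there are lattices $\Y_R(\sigma)$ in the setting $(\mathcal{H},R)$, for all $J$ and all $\sigma\in\Lambda_J$, with the following properties.
\begin{enumerate}
\item $\Y_R(\sigma)$ is indecomposable and has the same character as $\Y(\sigma)$.
\item Fix in advance finitely many isomorphisms between lattices built from the $\Y(\sigma)$ by direct sums, induction, twists, duals, isotypic quotients and their kernels. These isomorphisms also hold over $R$, and so does (Dual).
\item $\Pi(J,\omega)$ is the same in the settings $(\mathcal{H},R)$ and $(\mathcal{H},R_0)$.
\end{enumerate}
\end{lemma}

We write $\Sp_R(\sigma)$ for the $\sigma$-isotypic quotient of $\Y_R(\sigma)$. By (2), these provide basic lattices in the setting $(\mathcal{H},R)$.

\begin{proof}
Let $\xi=e^{\pi i/d}$. The ring $R_0$ is the completion of $R_1=\C[v]_{(v-\xi)}$, and the Hecke algebras are split semisimple over $\C(v)$. So every lattice over $R_0$ is the completion of a lattice over $R_1$, unique up to isomorphism \cite[\S30]{CR}. Finitely many lattices and maps over $R_1$ are defined over a ring $R'=E[v,g^{-1}]$. Here $E\subset\C$ is a finitely generated ring containing $\xi$, and $g\in E[v]$ is a polynomial with $g(\xi)\in E^\times$. We may assume that all the modules involved are $R'$-free and that the pure sublattices involved are direct summands over $R'$. We enlarge $E$ finitely many times below.

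By the Nullstellensatz there is a homomorphism $E\to\overline{\Z}[1/N]$ fixing $\xi$, for some $N$. Suppose $\ell\nmid2dN$. Embed $\overline{\Z}[1/N]$ in $\overline{\Z}_\ell$ so that $\xi\equiv\sqrt q$ modulo the maximal ideal. Sending $v$ to $\sqrt q$ then defines a homomorphism $R'\to R$, for $R$ large enough. Define $\Y_R(\sigma)$ by base change. Characters, isomorphisms and surjections are preserved, which gives (2).

By (O1), $\Y(\sigma)/\varepsilon\Y(\sigma)$ has a local endomorphism ring. After enlarging $E$, that ring is defined over $E$, is the sum of $E$ and a nilpotent ideal, and commutes with base change. Hence $k\otimes\Y_R(\sigma)$ is indecomposable, which gives (1).

For (3), let $\Delta=\bigoplus_{\alpha\in\omega}\Sp(\alpha)$. The coefficient of $\tau$ in $\ch(e\Ind_J\Delta)$ is the rank of $e$ on $U^\tau=\Hom(\Ind_J\Delta,\Sp(\tau))$. We may assume that $\B(\Delta)$ has an $R'$-free form $\B'$ generated by the $\theta_{w,\alpha}$, acting on $R'$-free forms of the $U^\tau$. We may also assume that $\B'/(v-\xi)$ has a nilpotent ideal whose quotient is a product of matrix algebras over $E$. Lift one idempotent of rank one from each factor to $\B'/(v-\xi)$. These lifts represent the conjugacy classes of primitive idempotents both over $\C$ and over $k$, and their ranks on the $U^\tau$ are the same over both fields. They lift further to $\B'\otimes R_0=\B(\Delta)$ and to $\B'\otimes R$. The latter algebra maps onto $\B(\Delta_R)$, where $\Delta_R=\bigoplus\Sp_R(\alpha)$. None of the idempotents is killed, since each has nonzero rank on some $U^\tau$. This proves (3).
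\end{proof}

\section{The two decomposition matrices}

From now on $\ell\gg0$. By (Lines) and (Large), the sets $\Pi(J,\omega)$ and the groups $\K(J,\omega)$ are the same in all three settings. The following proposition holds in each of them.

\begin{proposition}\label{key}
Let $Z$ be a triangular lattice for $(J,\omega)$. In $\Z\Lambda/\K(J,\omega)$, the nonzero classes of characters of indecomposable summands of $\Ind_JZ$ are exactly the nonzero classes of elements of $\Pi(J,\omega)$.
\end{proposition}

\begin{proof}
Let $\Delta$ be the basic quotient of $Z$. Each $\psi:Z\to Z^w$ induces a map $\Delta\to\Delta^w$, so we have a homomorphism $\B(Z)\to\B(\Delta)$. It is onto, because isomorphisms $Z_\alpha\cong Z_\beta^w$ induce the generators $\theta_{w,\alpha}$. So a primitive idempotent $e$ of $\B(Z)$ has image $\bar e$ which is zero or primitive, and every primitive idempotent of $\B(\Delta)$ arises in this way. The other orbits occurring in $Z$ have larger $f$. Hence (Sum)(1) gives
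\[
\ch(e\Ind_JZ)\equiv\ch(\bar e\Ind_J\Delta)\pmod{\K(J,\omega)}.
\]
By (Mackey) and (Sum)(2), at most one term in a decomposition of $e\Ind_JZ$ into indecomposables has nonzero class. If there is such a term, its class is the one displayed; otherwise the displayed class is zero. Finally, every indecomposable summand of $\Ind_JZ$ is a summand of some $e\Ind_JZ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $Q_\sigma$ stand either for $P_\sigma$ or for $\Y(\sigma)$. In both cases $\Ind_JQ_\alpha$ is a direct sum of indecomposable lattices $Q_\sigma$; for $\Y(\alpha)$ this follows from (O1) and (O2). Apply Proposition \ref{key} to the lattices $\bigoplus_{\alpha\in\omega}Q_\alpha$. By induction along $\prec$, the group $\K(J,\omega)$ is spanned by the characters of the summands of the $\Ind_IQ_\beta$ with $(I,\beta)\prec(J,\omega)$. By uniqueness of cuspidal supports, this gives two statements.
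\begin{itemize}
\item[(i)] $\K(J,\omega)$ has as a basis the $\ch Q_\rho$ such that $\rho$ has a cuspidal support $\prec(J,\omega)$.
\item[(ii)] The nonzero classes of elements of $\Pi(J,\omega)$ modulo $\K(J,\omega)$ are the classes of the $\ch Q_\sigma$ such that $\sigma$ has cuspidal support $(J,\alpha)$ with $\alpha\in\omega$. In particular they are linearly independent.
\end{itemize}

Order $\Lambda$ totally so that $f$ is nondecreasing. On both sides the first nonzero coordinate of $\ch Q_\sigma$ is a $1$ in position $\sigma$. So if a subgroup of $\Z\Lambda$ is spanned by some of the $\ch Q_\sigma$, their labels can be read off from the subgroup: they are the first nonzero positions of its elements.

Suppose the simple $kG$-module labeled by $\sigma$ has cuspidal support $(J,\alpha)$, and let $\omega$ be the orbit of $\alpha$. By (ii) on both sides, there is an $\el(\sigma')$ with that cuspidal support such that $\ch P_\sigma-\ch\Y(\sigma')\in\K(J,\omega)$. Then
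\[
\K(J,\omega)+\Z\ch P_\sigma=\K(J,\omega)+\Z\ch\Y(\sigma').
\]
Reading off the labels of this subgroup and of $\K(J,\omega)$ gives $\sigma'=\sigma$. This proves (1). Expanding $\ch P_\sigma-\ch\Y(\sigma)$ in the basis (i) for Category $\oh$ proves (2).
\end{proof}

\section{The lower bound}

In this section $G$ is split, $d\geq3$, and $\mathcal{H}$ is the Hecke algebra of the principal series over $R$. The order of the Borel subgroup $B$ is invertible in $R$. So the functor $F(M)=M^B$ from $RG$-lattices to $\mathcal{H}$-lattices is exact. It commutes with duality, twists, induction and restriction. The character of $F(P_\sigma)$ is the principal series part of $\ch P_\sigma$.

Call $\sigma\in\Irr W$ \emph{realized} if $\Y_R(\sigma)$ is a direct summand of $F(P_\sigma)$. If $\sigma$ is realized, then comparing characters proves Conjecture \ref{conj} in column $\sigma$.

\subsection{Reduction to finite-dimensional representations}

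\begin{proposition}\label{transfer}
Let $\sigma\in\Irr W$ have cuspidal support $(J,\alpha)$. If $\alpha$ is realized for $L_J$, then $\sigma$ is realized for $G$.
\end{proposition}

\begin{proof}
Let $\omega$ be the orbit of $\alpha$. By (Large), $\Y_R(\sigma)$ is an indecomposable summand of $\Ind_J\Y_R(\alpha)$, and hence of $F(\Ind_JP_\alpha)$. So it is a summand of $F(P_\rho)$ for some summand $P_\rho$ of $\Ind_JP_\alpha$. We show that $\rho=\sigma$.

Take classes modulo $\K(J,\omega)$, and let $\Xi$ be the linearly independent set of classes in (ii) above. Every element of every $\Pi(I,\omega')$ lies in a single ordinary series. So the projection of $\Z\Lambda$ onto the principal series preserves $\K(J,\omega)$, and it fixes $\Xi$ pointwise. The class of $P_\rho$ lies in $\Xi\cup\{0\}$. Therefore $F(P_\rho)$ has the same class as $P_\rho$.

The lattice $\bigoplus_{\beta\in\omega}F(P_\beta)$ is triangular. By Proposition \ref{key} in the setting $(\mathcal{H},R)$, every indecomposable summand of $F(P_\rho)$ has class in $\Xi\cup\{0\}$. One of these summands is $\Y_R(\sigma)$, whose class is that of $P_\sigma$ by Theorem \ref{main1}. Since $\Xi$ is linearly independent, $P_\rho$ and $P_\sigma$ have the same nonzero class. Hence $\rho=\sigma$.
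\end{proof}

\subsection{Producing direct summands} Let $\mathfrak{m}$ be the maximal ideal of $R$.

\begin{lemma}\textbf{(Split)} Let $Y'$ be the kernel of $\Y_R(\sigma)\to\Sp_R(\sigma)$. If $\Ext^1_{\mathcal{H}}(F(P_\sigma),Y')=0$, then $\sigma$ is realized.
\end{lemma}

\begin{proof}
Put $X=F(P_\sigma)$ and $Y=\Y_R(\sigma)$. Each contains $\sigma$ once, and its other constituents have larger $f$. Both are self-dual: $Y$ by (Dual), and $X$ because the unipotent character $\sigma$ is real, so that $P_\sigma^*\cong P_\sigma$. Let $X^\sigma$, $Y^\sigma$ be their $\sigma$-isotypic quotients, and $X_\sigma$, $Y_\sigma$ their $\sigma$-isotypic pure sublattices. Duality exchanges the two, so $X^\sigma\cong(X_\sigma)^*$ and $Y^\sigma\cong(Y_\sigma)^*$.

Choose a homomorphism $X\to Y^\sigma$ whose image is not contained in $\mathfrak{m}Y^\sigma$. By hypothesis it lifts to $g:X\to Y$. Pick $x\in X$ such that the image of $g(x)$ in $Y^\sigma$ is not in $\mathfrak{m}Y^\sigma$. Then $\mathcal{H}^\sigma x\subset X_\sigma$, while $\mathcal{H}^\sigma g(x)=Y_\sigma$ by (Dual). So $g$ restricts to an isomorphism $X_\sigma\to Y_\sigma$.

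It follows that $X^\sigma\cong Y^\sigma$. Thus the image of $X^\sigma$ under $g$ is a sublattice of $Y^\sigma$ isomorphic to $Y^\sigma$. By Schur's lemma it equals $\mathfrak{m}^jY^\sigma$ for some $j$, and $j=0$ by the choice of $g$. So $g$ also induces an isomorphism $X^\sigma\to Y^\sigma$. Its dual $g^*:Y\to X$ therefore restricts to an isomorphism $Y_\sigma\to X_\sigma$. Hence $gg^*$ acts on $Y_\sigma$ by a unit. As $\End(Y)$ is local, $gg^*$ is invertible and $g$ is a split surjection.
\end{proof}

The vanishing we need comes from the Tits building. Let $\sgn=\Y_R(\Triv)$ be the lattice of rank one on which every $T_s$ acts by $-1$.

\begin{lemma}\textbf{(Building)} If $P$ is a projective $RG$-lattice and $J\subset S$, then $\Ext^1_{\mathcal{H}}(F(P),\Ind_J\sgn)=0$.
\end{lemma}

\begin{proof}
Induction is right adjoint to restriction, and Harish-Chandra restriction preserves projectives. So we may assume $J=S$, and then that $P=RG$. Thus $X=F(P)$ is the module of $R$-valued functions on $B\backslash G$. The submodule $(T_s+1)X$ consists of the functions constant on the cosets of the minimal parabolic subgroup attached to $s$. Hence $X/\sum_s(T_s+1)X$ is the top reduced cohomology of the building. It is free over $R$ by the Solomon--Tits theorem \cite{So}. Consequently every homomorphism $X\to\sgn/\mathfrak{m}\,\sgn$ lifts to $\sgn$, which means that $\Ext^1_{\mathcal{H}}(X,\sgn)$ is torsion-free. It is also a torsion module, since $K\otimes\mathcal{H}$ is semisimple. So it is zero.
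\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}(1)]
By hypothesis, the kernel of $\Y_R(\alpha)\to\Sp_R(\alpha)$ is a direct sum of copies of $\sgn$. By (Building) and (Split), applied to $L_J$, the character $\alpha$ is realized. By Proposition \ref{transfer}, so is $\sigma$.
\end{proof}

\section{The exceptional groups}

We now prove parts (2) and (3) of Theorem \ref{main2}. Say that $\alpha$ satisfies $(*)$ if $\el(\alpha)$ occurs in no Verma module other than $\m(\alpha)$ and $\m(\Triv)$. We have just seen that $(*)$ implies that $\alpha$ is realized. By Proposition \ref{transfer}, it remains to go through the finite-dimensional $\el(\alpha)$ for the parabolic subgroups $W_J$.

\subsection{Classical parabolics and $G_2$}

In type $A$ only $\el(\Triv)$ can be finite-dimensional \cite{BEG}. A parabolic subgroup of an irreducible Weyl group has at most one factor not of type $A$. If $\alpha$ satisfies $(*)$, so does $\alpha\boxtimes\Triv$. We may therefore assume that $W_J$ is irreducible, of rank $r$, and not of type $A$.

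If $(*)$ fails, there is a $\tau\neq\Triv$ such that $h_c(\tau)<h_c(\alpha)\leq0$ and both numbers are integers. Then
\[
n(\tau)\geq d\left(\tfrac r2+1\right).
\]
On nontrivial characters $n$ is at most $0$ for $B_2$ and $G_2$, at most $3$ for $B_3$, and at most $(r-1)(r-2)$ for $D_r$. This rules out $B_2$, $G_2$, $B_3$ and $D_4$.

In type $D$, $n$ is twice the sum of the contents of the bipartition, so it is even. For odd $r$, integrality of $h_c$ then forces $4\mid d$. With the inequality above, this rules out $D_5$, and it rules out $D_7$ unless $d=4$.

For $D_6$ we need $n(\tau)>n(\alpha)\geq3d$, with both numbers divisible by $d$. The values $n\geq9$ taken on nontrivial characters are $20$, $18$, $14$, $12$ and $10$. So $d\in\{3,4\}$ and $n(\alpha)=12$, which means $\alpha=(3:3)^\pm$. But for a suitable parabolic of type $A_5$,
\[
\Ind_{A_5}^{D_6}\Triv=(6:-)+(5:1)+(4:2)+(3:3)^\pm,
\]
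and the last term has the largest $h_c$. As $\m(\Triv)$ is projective, $\pr(\alpha)$ is a summand of $\Ind_{A_5}^{D_6}\m(\Triv)$. So $\el(\alpha)$ is not finite-dimensional.

\subsection{$F_4$, $E_6$ and $E_7$}

By the table in Section 2, $(*)$ holds in every case except $\alpha=15_p$ for $E_6$ at $d=3$. The columns $15_p$ and $30_p$ of the decomposition matrix of $\oh_{1/3}(E_6)$ in \cite{N1} give exact sequences
\begin{gather*}
0\longrightarrow\Sp_R(6_p)\longrightarrow\Y_R(15_p)\longrightarrow\Sp_R(15_p)\longrightarrow0,\\
0\longrightarrow\Sp_R(6_p)\longrightarrow\Y_R(30_p)\longrightarrow\Sp_R(30_p)\longrightarrow0.
\end{gather*}
Put $X=F(P_{15_p})$. We have $\Ind_{A_5}^{E_6}\Triv=1_p+6_p+20_p+30_p+15_q$, and $h_c$ takes its largest value among these terms on $30_p$ and $15_q$. So $\Y_R(30_p)$ is a summand of $\Ind_{A_5}\sgn$, and $\Ext^1(X,\Y_R(30_p))=0$ by (Building). Also $h_c(30_p)=h_c(15_p)$, so $\Hom(X,\Sp_R(30_p))=0$ by (G3). The second sequence now gives $\Ext^1(X,\Sp_R(6_p))=0$. By the first sequence and (Split), $15_p$ is realized. This proves Theorem \ref{main2}(2).

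\subsection{$E_8$}

If $d\neq4$, the previous two subsections cover all proper parabolic subgroups. So every $\sigma$ with $\el(\sigma)$ infinite-dimensional is realized. Now let $d=7$ or $d\geq9$, and let $\el(\sigma)$ be finite-dimensional. In a block of defect $1$, the only simple module killed by $\KZ$ occurs in no Verma module but its own \cite[Theorem 5.15]{R}. The blocks of larger defect are covered by the table. So $(*)$ holds, and Theorem \ref{main2}(3) follows.\qed

\subsection{Negative entries}

Norton suggested in \cite{N1} that the columns for $G$ might be nonnegative combinations of the Cherednik columns. This fails when all columns of $\mathcal{D}^G$ are allowed, even after restricting to the principal series rows.

\begin{proposition}\label{negative}
Let $G$ be split, of type $E_6$ with $d\in\{3,6\}$ or of type $E_7$ with $d\in\{6,10\}$, and let $\ell\gg0$. Let $\sigma$ be the reflection representation $\mathfrak{h}$. Then $t_{\sigma\rho}<0$ for some $\rho$ labeling a cuspidal module.
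\end{proposition}

\begin{proof}
Let $r$ be the rank and $w$ a Coxeter element. Write $(-1)^rR_{T_w}^G(1)=\sum_\rho b_\rho\ch P_\rho$. The elements below $w$ in the Bruhat order lie in proper parabolic subgroups. So Dudas's sign condition \cite[Proposition 1.5]{Du} gives $b_\rho\geq0$ whenever $\rho$ labels a cuspidal module. By \cite{Lu1}, the principal series part of $(-1)^rR_{T_w}^G(1)$ is $\sum_i(-1)^i\wedge^i\mathfrak{h}$ in our labels. Taking the coefficient of $\ch\Y(\sigma)$ gives
\[
\sum_\rho t_{\sigma\rho}b_\rho=\sum_{i=0}^r(-1)^i\,[\el(\sigma):\m(\wedge^i\mathfrak{h})].
\]
Since $\el(\sigma)$ is finite-dimensional, Theorem \ref{main1} shows that only cuspidal $\rho$ contribute on the left. By the Verma expansions in \cite{N1}, the right side is $-3$ for $E_6$ with $d=3$, and $-2$ in the other three cases.
\end{proof}

For $E_7$ with $d=10$ the block has cyclic defect, and its Brauer tree is known \cite{CDR}.

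\begin{thebibliography}{99}

\bibitem{BEG} Y.~Berest, P.~Etingof, V.~Ginzburg, Finite-dimensional representations of rational Cherednik algebras, \emph{Int. Math. Res. Not.} (2003), no.~19.

\bibitem{BE} R.~Bezrukavnikov, P.~Etingof, Parabolic induction and restriction functors for rational Cherednik algebras, \emph{Selecta Math.} 14 (2009).

\bibitem{BDT} O.~Brunat, O.~Dudas, J.~Taylor, Unitriangular shape of decomposition matrices of unipotent blocks, \emph{Ann. of Math.} 192 (2020).

\bibitem{CDR} D.~Craven, O.~Dudas, R.~Rouquier, The Brauer trees of unipotent blocks, arXiv:1701.07097.

\bibitem{CR} C.~Curtis, I.~Reiner, \emph{Methods of representation theory}, Vol.~I, Wiley, 1981.

\bibitem{Di} R.~Dipper, On quotients of Hom-functors and representations of finite general linear groups I, \emph{J. Algebra} 130 (1990).

\bibitem{DJ} R.~Dipper, G.~James, The $q$-Schur algebra, \emph{Proc. London Math. Soc.} 59 (1989).

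\bibitem{DPS} J.~Du, B.~Parshall, L.~Scott, Extending Hecke endomorphism algebras, \emph{Pacific J. Math.} 279 (2015).

\bibitem{Du} O.~Dudas, A note on decomposition numbers for groups of Lie type of small rank, \emph{J. Algebra} 388 (2013).

\bibitem{DM1} O.~Dudas, G.~Malle, Decomposition matrices for exceptional groups at $d=4$, arXiv:1410.3754.

\bibitem{DN} O.~Dudas, E.~Norton, Decomposition numbers for unipotent blocks with small $\mathfrak{sl}_2$-weight in finite classical groups, arXiv:2311.16939.

\bibitem{DVV1} O.~Dudas, M.~Varagnolo, E.~Vasserot, Categorical actions on unipotent representations of finite unitary groups, \emph{Publ. Math. IH\'ES} 129 (2019).

\bibitem{DVV2} O.~Dudas, M.~Varagnolo, E.~Vasserot, Categorical actions on unipotent representations of finite classical groups, arXiv:1603.00742.

\bibitem{Et} A.~Eteve, Generic unipotent representations of finite reductive groups, arXiv:2611.16014.

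\bibitem{GHM} M.~Geck, G.~Hiss, G.~Malle, Towards a classification of the irreducible representations in non-describing characteristic of a finite group of Lie type, \emph{Math. Z.} 221 (1996).

\bibitem{GP} M.~Geck, G.~Pfeiffer, \emph{Characters of finite Coxeter groups and Iwahori--Hecke algebras}, Oxford, 2000.

\bibitem{GGOR} V.~Ginzburg, N.~Guay, E.~Opdam, R.~Rouquier, On the category $\oh$ for rational Cherednik algebras, \emph{Invent. Math.} 154 (2003).

\bibitem{GH} J.~Gruber, G.~Hiss, Decomposition numbers of finite classical groups for linear primes, \emph{J. Reine Angew. Math.} 485 (1997).

\bibitem{Hi} G.~Hiss, Harish-Chandra series of Brauer characters in a finite group with a split $BN$-pair, \emph{J. London Math. Soc.} 48 (1993).

\bibitem{HL1} R.~Howlett, G.~Lehrer, Induced cuspidal representations and generalised Hecke rings, \emph{Invent. Math.} 58 (1980).

\bibitem{HL2} R.~Howlett, G.~Lehrer, On Harish-Chandra induction and restriction for modules of Levi subgroups, \emph{J. Algebra} 165 (1994).

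\bibitem{LS} I.~Losev, S.~Shelley-Abrahamson, On refined filtration by supports for rational Cherednik categories $\oh$, arXiv:1612.08211.

\bibitem{Lu1} G.~Lusztig, Coxeter orbits and eigenspaces of Frobenius, \emph{Invent. Math.} 38 (1976).

\bibitem{Lu2} G.~Lusztig, \emph{Representations of finite Chevalley groups}, CBMS 39, Amer. Math. Soc., 1978.

\bibitem{N1} E.~Norton, Irreducible representations of rational Cherednik algebras for exceptional Coxeter groups, Part I, arXiv:1411.7990.

\bibitem{N2} E.~Norton, Irreducible representations of rational Cherednik algebras for exceptional Coxeter groups, Part II, arXiv:1612.08080.

\bibitem{N3} E.~Norton, On modular Harish-Chandra series of finite unitary groups, arXiv:1908.09694.

\bibitem{R} R.~Rouquier, $q$-Schur algebras and complex reflection groups, \emph{Mosc. Math. J.} 8 (2008).

\bibitem{RSVV} R.~Rouquier, P.~Shan, M.~Varagnolo, E.~Vasserot, Categorifications and cyclotomic rational double affine Hecke algebras, \emph{Invent. Math.} 204 (2016).

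\bibitem{Sh} P.~Shan, Crystals of Fock spaces and cyclotomic rational double affine Hecke algebras, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 44 (2011).

\bibitem{So} L.~Solomon, The Steinberg character of a finite group with $BN$-pair, in \emph{Theory of Finite Groups}, Benjamin, 1969.

\end{thebibliography}

\end{document}
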